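# One linear estimate for the optimal boundary control of a nonstandard viscous Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels proved existence of optimal controls, differentiability of the control-to-state map, and first-order optimality conditions for Podio-Guidugli's phase segregation system with a dynamic boundary condition. We give a short proof under the same hypotheses. The time derivatives in the system are coupled by a triangular matrix, which becomes positive definite when one unknown is weighted. A single energy estimate then handles the linearized system, the stability of states, the differentiation remainder and the adjoint system. One derivative higher, the same estimate bounds the chemical potential. We also prove the required theory of the state equation, so that only textbook results are quoted.

## 1. The theorem

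### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $\Gamma$, and put $Q=\Omega\times(0,T)$, $\Sigma=\Gamma\times(0,T)$. Write $\psi=f'+\pi$ and $\psi_\Gamma=f_\Gamma'+\pi_\Gamma$. The state $y=(\mu,\rho,\rho_\Gamma)$ solves the following system, which goes back to [3]:
$$
\begin{aligned}
&(1+2g(\rho))\mu_t+\mu g'(\rho)\rho_t-\Delta\mu=0&&\text{in }Q,\\
&\rho_t-\Delta\rho+\psi(\rho)=\mu g'(\rho)&&\text{in }Q,\\
&\partial_t\rho_\Gamma+\partial_n\rho-\Delta_\Gamma\rho_\Gamma+\psi_\Gamma(\rho_\Gamma)=u,\quad \rho_\Gamma=\rho|_\Sigma,\quad\partial_n\mu=0&&\text{on }\Sigma,\\
&y(0)=y_0:=(\mu_0,\rho_0,\rho_0|_\Gamma).
\end{aligned}\tag{1}
$$
The control problem is to minimize, over $u\in U_{\rm ad}$,
$$
\begin{aligned}
J(y,u)={}&\tfrac{\beta_1}2\|\mu-\hat\mu_Q\|^2_{L^2(Q)}+\tfrac{\beta_2}2\|\rho-\hat\rho_Q\|^2_{L^2(Q)}+\tfrac{\beta_3}2\|\rho_\Gamma-\hat\rho_\Sigma\|^2_{L^2(\Sigma)}\\
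&+\tfrac{\beta_4}2\|\rho(T)-\hat\rho_\Omega\|^2_{L^2(\Omega)}+\tfrac{\beta_5}2\|\rho_\Gamma(T)-\hat\rho_\Gamma\|^2_{L^2(\Gamma)}+\tfrac{\beta_6}2\|u\|^2_{L^2(\Sigma)}.
\end{aligned}
$$

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$, $W=\{v\in H^2(\Omega):\partial_nv=0\}$, and
$$
\mathcal H=H\times L^2(\Gamma),\quad
\mathcal V=\{(v,v_\Gamma)\in V\times H^1(\Gamma):v_\Gamma=v|_\Gamma\},\quad
\mathcal W=\mathcal V\cap\big(H^2(\Omega)\times H^2(\Gamma)\big).
$$
Put $X=H\times\mathcal H$, $X_1=V\times\mathcal V$, $X_2=W\times\mathcal W$, and
$$E=H^1(0,T;X)\cap C([0,T];X_1)\cap L^2(0,T;X_2).$$
Membership in $E$ includes the Neumann condition and the trace relation. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

The hypotheses are those of [1].

* $y_0\in X_2$, $\mu_0\ge0$ and $\max|\rho_0|<1$.
* $\pi,\pi_\Gamma\in C^2[-1,1]$, and $g\in C^3[-1,1]$ is nonnegative and concave.
* $f,f_\Gamma\in C^3(-1,1)$ are nonnegative, convex and zero at $0$. Their derivatives tend to $\pm\infty$ at $\pm1$, and $|f'|\le\delta|f'_\Gamma|+C_\Gamma$ for some $\delta>0$, $C_\Gamma\ge0$.
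* With $\mathcal X=H^1(0,T;L^2(\Gamma))\cap L^\infty(\Sigma)$ and $u_*,u^*\in L^\infty(\Sigma)$, the set $U_{\rm ad}=\{u\in\mathcal X:u_*\le u\le u^*,\ \|u\|_{\mathcal X}\le R_0\}$ is nonempty. It lies in the open ball $U_R=\{\|u\|_{\mathcal X}<R\}$.
* All $\beta_i\ge0$, and the five targets are square integrable.

A *solution* of (1) is a $y\in E$ that satisfies (1) and has $\|\rho\|_{L^\infty(Q)}<1$.

**Proposition 1.** *For each $u\in U_R$ there is a unique solution $y=S(u)$. There are $K$ and $r<1$, independent of $u$, such that*
$$0\le\mu\le K,\qquad|\rho|\le r,\qquad\|y\|_{H^1(0,T;X_1)\cap L^\infty(0,T;X_2)}\le K.\tag{2}$$

This is proved in Section 4. By (1) and (2), also $y'\in L^\infty(0,T;X)$. So $S(u)$ lies in the uniqueness class of [1, 2], and $S$ is the map studied there.

Fix $\bar u\in U_R$ and $\bar y=(\bar\mu,\bar\rho,\bar\rho_\Gamma)=S(\bar u)$. Put $\bar m=1+2g(\bar\rho)$, $a=\psi'(\bar\rho)-\bar\mu g''(\bar\rho)$ and $a_\Gamma=\psi_\Gamma'(\bar\rho_\Gamma)$. The *linearized system* for $v=(\eta,\zeta,\zeta_\Gamma)$ is
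$$
\begin{aligned}
&\bar m\eta_t+\bar\mu g'(\bar\rho)\zeta_t-\Delta\eta+g'(\bar\rho)\bar\rho_t\eta+\big(2g'(\bar\rho)\bar\mu_t+\bar\mu g''(\bar\rho)\bar\rho_t\big)\zeta=0,\\
&\zeta_t-\Delta\zeta-g'(\bar\rho)\eta+a\zeta=0,\\
&\partial_t\zeta_\Gamma+\partial_n\zeta-\Delta_\Gamma\zeta_\Gamma+a_\Gamma\zeta_\Gamma=h,\qquad v(0)=0.
\end{aligned}\tag{3}
$$
The *adjoint system* for $P=(p,q,q_\Gamma)$ is
$$
\begin{aligned}
&-\bar mp_t-\Delta p-g'(\bar\rho)\bar\rho_tp-g'(\bar\rho)q=\beta_1(\bar\mu-\hat\mu_Q),\\
&-\bar\mu g'(\bar\rho)p_t-q_t-\Delta q+g'(\bar\rho)\bar\mu_tp+aq=\beta_2(\bar\rho-\hat\rho_Q),\\
&-\partial_tq_\Gamma+\partial_nq-\Delta_\Gamma q_\Gamma+a_\Gamma q_\Gamma=\beta_3(\bar\rho_\Gamma-\hat\rho_\Sigma),\\
&P(T)=P_T:=\big(0,\ \beta_4(\bar\rho(T)-\hat\rho_\Omega),\ \beta_5(\bar\rho_\Gamma(T)-\hat\rho_\Gamma)\big).
\end{aligned}\tag{4}
$$

**Theorem.**

**(a)** *An optimal control exists.*

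**(b)** *For each $h\in L^2(\Sigma)$, system (3) has a unique solution $v_h\in E$, and $h\mapsto v_h$ is bounded and linear. If $\bar u+h\in U_R$, then*
$$\|S(\bar u+h)-S(\bar u)-v_h\|_E\le C\|h\|_{L^2(\Sigma)}^{3/2}.$$
*In particular, $S:U_R\to E$ is Fréchet differentiable and $DS(\bar u)h=v_h$.*

**(c)** *If $P_T\in X_1$, then (4) has a unique solution $P\in E$. If moreover $\bar u$ is optimal, then*
$$\int_\Sigma(q_\Gamma+\beta_6\bar u)(u-\bar u)\ge0\qquad\text{for all }u\in U_{\rm ad}.\tag{5}$$

The condition $P_T\in X_1$ is exactly hypothesis (A7) of [1].

### Previous work and what is new

The theorem is due to Colli, Gilardi and Sprekels [1, Theorems 3.1, 3.2, 4.1, 4.2 and Corollary 4.3]. Our (b) is slightly stronger: their differentiability theorem measures $\mu$ only in $L^\infty(0,T;H)\cap L^2(0,T;V)$.

Theirs is the only proof I know. It has four separate analytic parts:

* a stability estimate;
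* a time-delay approximation of (3), with a priori estimates and a limit passage;
* a term-by-term estimate of the Taylor remainder;
* a second time-delay approximation for (4), with its own estimates.

It also imports the state theory of [2], a linear theorem from [4], and $L^p$–$L^q$ maximal regularity [5].

For a different viscous Cahn–Hilliard system, [6] replaces remainder estimates by the implicit function theorem. That method still requires the linearized and adjoint theories. It does not apply directly in $E$, whose elements need not be bounded.

The new point here is that **all four parts are instances of one elementary estimate**, Lemma 2. No approximation scheme or second-order expansion is needed. Applied in $V$ instead of $H$, the same lemma gives $\mu\in H^1(0,T;V)\cap C([0,T];W)$. This replaces both [5] and the separate $L^\infty$ argument used in [2]. Sections 2 and 3 replace the proofs in [1], and Section 4 proves the state theory that [1] imports.

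Lemma 2 itself is a simple variant of known results on multiplicative perturbations, which have also been applied to quasilinear equations [7]. The test functions in Step 2 of Section 4 follow [2, 8], and the use of the domination condition follows [9].

### Textbook tools

Besides Sobolev embeddings, elliptic regularity, Gronwall's lemma and Schauder's fixed point theorem, we use the following facts.

Let $A\ge0$ be self-adjoint in a separable real Hilbert space $Z$. Let $Z_1=D(A^{1/2})$, with $\|v\|_{Z_1}^2=\|v\|^2+\|A^{1/2}v\|^2$. For $0<\tau\le T$ put
$$E_\tau=H^1(0,\tau;Z)\cap C([0,\tau];Z_1)\cap L^2(0,\tau;D(A)).$$
The first two facts follow from the spectral theorem.

**(T1)** The map $y\mapsto(y'+Ay,y(0))$ is an isomorphism $E_\tau\to L^2(0,\tau;Z)\times Z_1$. For $y\in E_\tau$, $\frac d{dt}\|A^{1/2}y\|^2=2(Ay,y')$.

**(T2)** If $y\in E_\tau$, $y(0)\in D(A)$ and $G=y'+Ay\in W^{1,1}(0,\tau;Z)$, then $y\in C^1([0,\tau];Z)\cap H^1(0,\tau;Z_1)\cap C([0,\tau];D(A))$, and
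$$\tfrac12\tfrac d{dt}\|y'\|^2+\|A^{1/2}y'\|^2=(G',y').$$

**(T3)** *Method of continuity* [10, Theorem 5.2]. Suppose bounded operators $L_0,L_1$ between Banach spaces satisfy $\|y\|\le C\|((1-s)L_0+sL_1)y\|$ for all $s\in[0,1]$. If $L_0$ is onto, so is $L_1$.

**(T4)** The space $H^1(0,T;H)\cap L^2(0,T;H^2(\Omega))$ embeds compactly in $L^2(0,T;C(\overline\Omega))$, and $H^1(0,T;H)\cap L^\infty(0,T;H^2(\Omega))$ embeds compactly in $C(\overline Q)$ [11, Corollary 4].

**(T5)** *Agmon's inequality:* $\|v\|_\infty^2\le C\|v\|_V\|v\|_{H^2(\Omega)}$.

## 2. The linear estimate

**Lemma 2.** *Let $M(t)\in\mathcal L(Z)$ and $N(t)\in\mathcal L(Z_1,Z)$ be strongly measurable. Suppose that, for some $\Lambda\ge1$,*
$$(M(t)v,v)\ge\tfrac12\|v\|^2,\qquad\|M(t)\|\le\Lambda,\qquad\int_0^\tau\|N(t)\|^2dt\le\Lambda.$$
*Then $y\mapsto(My'+Ay+Ny,\,y(0))$ is an isomorphism $E_\tau\to L^2(0,\tau;Z)\times Z_1$. The norm of its inverse is bounded in terms of $\Lambda$ and $T$ only.*

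*Proof.* Pair $My'+Ay+Ny=\varphi$ with $2y'$ and add $2(y,y')$ to both sides. Young's inequality gives
$$\tfrac12\|y'\|^2+\tfrac d{dt}\|y\|_{Z_1}^2\le4\|\varphi\|^2+4(1+\|N\|)^2\|y\|_{Z_1}^2.$$
Gronwall's lemma bounds $y$ in $C([0,\tau];Z_1)$ and $y'$ in $L^2(0,\tau;Z)$. The equation then bounds $Ay$, so
$$\|y\|_{E_\tau}\le C\big(\|\varphi\|_{L^2(0,\tau;Z)}+\|y(0)\|_{Z_1}\big).$$
The pairs $((1-s)I+sM,\ sN)$, $0\le s\le1$, satisfy the same hypotheses. Surjectivity therefore follows from (T1) and (T3). ∎

The closed form $\int_\Omega\nabla v\cdot\nabla w+\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma w_\Gamma$ on $\mathcal V$ defines a self-adjoint operator $\mathcal A\ge0$ in $\mathcal H$:
$$\mathcal A(v,v_\Gamma)=(-\Delta v,\ \partial_nv-\Delta_\Gamma v_\Gamma),\qquad D(\mathcal A)=\mathcal W.$$
To identify the domain, note that $\Delta v\in H$ gives $\partial_nv\in H^{-1/2}(\Gamma)$. Elliptic regularity then gives, in turn, $v_\Gamma\in H^{3/2}(\Gamma)$, $v\in H^2(\Omega)$ and $v_\Gamma\in H^2(\Gamma)$.

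From now on $A=(-\Delta)\oplus\mathcal A$ in $X$, with domain $X_2$ and form domain $X_1$. A direct sum of a $2\times2$ matrix field on $Q$ and a scalar field on $\Sigma$ acts on triples by pointwise multiplication.

**Corollary 3.** *Let $N=(n_{ij})\oplus n_\Gamma$, and let $M$ be $\begin{pmatrix}m&b\\0&1\end{pmatrix}\oplus1$ or its transpose. Assume*
$$m\ge1,\qquad m,b\in L^\infty(Q),\qquad n_{ij}\in L^2(0,T;L^3(\Omega)),\qquad n_\Gamma\in L^\infty(\Sigma).$$
*Then $y\mapsto(My'+Ay+Ny,\,y(0))$ is an isomorphism $E\to L^2(0,T;X)\times X_1$. The norm of its inverse is bounded in terms of $\Omega$, $T$ and bounds for these coefficient norms.*

*Proof.* Choose $b_0\ge1$ with $|b|\le b_0$. In the inner product of $X=H\times\mathcal H$, give $\mathcal H$ the weight $\kappa=b_0^2$ if $M$ is upper triangular, and $\kappa=b_0^{-2}$ if it is lower triangular. The diagonal operator $A$ remains self-adjoint and nonnegative.

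For $v=(\eta,\zeta,\zeta_\Gamma)$, the cross term in $(Mv,v)$ is $b\eta\zeta$ in the first case and $\kappa b\eta\zeta$ in the second. In both cases its modulus is at most $\sqrt\kappa\,|\eta\zeta|\le\frac12(\eta^2+\kappa\zeta^2)$. Hence $(Mv,v)\ge\frac12\|v\|^2$.

Finally, $\|n_{ij}w\|_2\le C\|n_{ij}\|_3\|w\|_V$ for $w\in V$. So Lemma 2 applies. ∎

Below, $X$ has its usual inner product, and $C$ denotes constants depending only on the data and $R$.

## 3. Proof of the theorem

System (1) reads
$$M(y)y'+Ay+F(y)=Bu,\qquad y(0)=y_0,\tag{6}$$
where $Bu=(0,0,u)$ and
$$M(y)=\begin{pmatrix}1+2g(\rho)&\mu g'(\rho)\\0&1\end{pmatrix}\oplus1,\qquad F(y)=\big(0,\ \psi(\rho)-\mu g'(\rho),\ \psi_\Gamma(\rho_\Gamma)\big).$$

### (a) Existence

Take a minimizing sequence $u_n$, and let $y_n=S(u_n)$. Along a subsequence, $u_n$ converges to some $u\in U_{\rm ad}$, weakly in $H^1(0,T;L^2(\Gamma))$ and weakly-$*$ in $L^\infty(\Sigma)$. By (2) and (T4), we may assume that $y_n\to y$ weakly in $E$ and uniformly.

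Since $|\rho_n|\le r$, we have $M(y_n)\to M(y)$ and $F(y_n)\to F(y)$ uniformly. So (6) passes to the limit, and $y=S(u)$. The functional $J$ is convex and continuous on $E\times L^2(\Sigma)$, hence weakly lower semicontinuous. Thus $u$ is optimal.

### (b) Differentiability

Let $N(z)$ be the Jacobian of the pointwise map $z\mapsto M(z)\bar y'+F(z)$, with $\bar y'$ held fixed. For $z=(\mu,\rho,\rho_\Gamma)$,
$$N(z)=\begin{pmatrix}g'(\rho)\bar\rho_t&2g'(\rho)\bar\mu_t+\mu g''(\rho)\bar\rho_t\\-g'(\rho)&\psi'(\rho)-\mu g''(\rho)\end{pmatrix}\oplus\psi_\Gamma'(\rho_\Gamma).$$
Put $\bar M=M(\bar y)$, $\bar N=N(\bar y)$ and $L=\bar M\partial_t+A+\bar N$. Then (3) is $Lv=Bh$, $v(0)=0$. By (2), $\bar\mu_t$ and $\bar\rho_t$ are bounded in $L^2(0,T;L^3(\Omega))$, so Corollary 3 gives the first assertion.

Now let $y=S(\bar u+h)$ and $w=y-\bar y$. Subtracting the two equations (6) gives the exact identity
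$$L_hw=Bh,\quad w(0)=0,\qquad\text{where }L_h=M(y)\partial_t+A+\int_0^1N(\bar y+sw)\,ds.$$
The points $\bar y+sw$ satisfy the pointwise bounds in (2). Hence Corollary 3 applies to $L_h$, uniformly in $h$, and
$$\|w\|_E\le C\|h\|_{L^2(\Sigma)}.\tag{7}$$
By (T5), (2) and (7), the supremum $\omega$ of $|w|$ satisfies $\omega\le C\|h\|_{L^2(\Sigma)}^{1/2}$.

The functions $g,g',g'',\psi',\psi_\Gamma'$ are Lipschitz on $[-r,r]$. Therefore $|M(y)-\bar M|\le C\omega$. Likewise, $|N(\bar y+sw)-\bar N|$ is at most $C\omega(1+|\bar\mu_t|+|\bar\rho_t|)$ in $Q$ and at most $C\omega$ on $\Sigma$. It follows that
$$\|(L-L_h)w\|_{L^2(0,T;X)}\le C\omega\|w\|_E\le C\|h\|_{L^2(\Sigma)}^{3/2}.$$
Since $L(w-v_h)=(L-L_h)w$, Corollary 3 proves (b).

### (c) The adjoint system and the optimality condition

The formal adjoint of $L$ is
$$L^*=-\bar M^{\top}\partial_t+A+(\bar N-\bar M_t)^{\top},\qquad
(\bar N-\bar M_t)^{\top}=\begin{pmatrix}-g'(\bar\rho)\bar\rho_t&-g'(\bar\rho)\\ g'(\bar\rho)\bar\mu_t&a\end{pmatrix}\oplus a_\Gamma.$$
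Thus (4) is $L^*P=D$, $P(T)=P_T$, where $D\in L^2(0,T;X)$ collects the three right-hand sides. After the substitution $t\mapsto T-t$, this is the transposed case of Corollary 3. It has a unique solution $P\in E$.

Let $v\in E$ with $v(0)=0$. Since $A$ is symmetric,
$$(Lv,P)-(v,L^*P)=\tfrac d{dt}(\bar Mv,P).$$
The product rule is valid because all factors are absolutely continuous in $t$ for almost every $x$, and all resulting terms are integrable. The first component of $P_T$ is zero, so $\bar M(T)^\top P_T=P_T$. Integration gives
$$\int_0^T(Lv,P)\,dt=\int_0^T(v,D)\,dt+(v(T),P_T).\tag{8}$$

The right side of (8) is $\partial_yJ(\bar y,\bar u)v$. For $v=v_h$, the left side is $\int_\Sigma q_\Gamma h$. By (b), the derivative of $u\mapsto J(S(u),u)$ at $\bar u$ is therefore $h\mapsto\int_\Sigma(q_\Gamma+\beta_6\bar u)h$. Since $U_{\rm ad}$ is convex, optimality of $\bar u$ gives (5). ∎

**Remark.** The condition $P_T\in X_1$ is necessary for (4) to have a solution in $E$. Without it, (8) still defines a unique $P\in L^2(0,T;X)$, because $L$ maps $\{v\in E:v(0)=0\}$ isomorphically onto $L^2(0,T;X)$. The last paragraph of the proof shows that (5) holds with this $P$.

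## 4. The state equation

It remains to prove Proposition 1. We first apply Lemma 2 one derivative higher.

**Lemma 4.** *Let $\tau\le T$, $1\le m\in L^\infty(0,\tau;W^{1,6}(\Omega))$ and $c\in L^2(0,\tau;V)$. Suppose that $\mu\in H^1(0,\tau;H)\cap L^2(0,\tau;W)$ solves*
$$m\mu_t-\Delta\mu+c\mu=0,\qquad\mu(0)=\mu_0\in W.$$
*Then $\mu\in H^1(0,\tau;V)\cap C([0,\tau];W)$. Its norm there is bounded in terms of $\Omega$, $T$ and bounds for the norms of $m,c,\mu_0$.*

*Proof.* Take $Z=V$ with the inner product $\langle v,w\rangle=\int_\Omega(\nabla v\cdot\nabla w+\lambda vw)$. The Neumann eigenfunctions form an orthogonal basis of $Z$. So the Neumann operator $-\Delta$ is self-adjoint and nonnegative in $Z$, with $Z_1=W$.

Multiplication by $m$ is bounded on $V$. Using $\|v\|_3\le\varepsilon\|\nabla v\|_2+C_\varepsilon\|v\|_2$, choose $\lambda$, depending only on the bound for $m$, so large that
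$$\langle mv,v\rangle\ge\langle v,v\rangle-\|\nabla m\|_6\|v\|_3\|\nabla v\|_2\ge\tfrac12\langle v,v\rangle.$$
Also $\|cv\|_V\le C\|c\|_V\|v\|_W$. Lemma 2 now gives a solution with the stated regularity and bound. It equals $\mu$ by uniqueness in Lemma 2 with $Z=H$. ∎

*Proof of Proposition 1.* Write $\boldsymbol\rho=(\rho,\rho_\Gamma)$, and let $\|\cdot\|$ be the norm of $\mathcal H$. The equations for $\boldsymbol\rho$ read
$$\boldsymbol\rho'+\mathcal A\boldsymbol\rho=G:=\big(\mu g'(\rho)-\psi(\rho),\ u-\psi_\Gamma(\rho_\Gamma)\big).\tag{9}$$
In Steps 1 and 2, $y$ is any solution on an interval $(0,\tau)$ with $\tau\le T$. Set $m=1+2g(\rho)$ and $c=g'(\rho)\rho_t$.

**Step 1: regularity.** Since $\mu\in L^2(0,\tau;L^\infty(\Omega))$, the chain rule gives $G\in W^{1,1}(0,\tau;\mathcal H)$. By (T2),
$$\boldsymbol\rho\in C^1([0,\tau];\mathcal H)\cap H^1(0,\tau;\mathcal V)\cap C([0,\tau];\mathcal W).$$
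Hence $m$ and $c$ satisfy the hypotheses of Lemma 4, and $\mu\in H^1(0,\tau;V)\cap C([0,\tau];W)$. In particular, $\mu$ and $\rho$ are continuous on $\overline\Omega\times[0,\tau]$.

This step uses no convexity or concavity. It is unchanged if $c$ is multiplied by a bounded measurable function of $t$.

**Step 2: every solution satisfies (2).** The constants here do not depend on $\tau$, on $u\in U_R$, or on $\sup|\rho|$.

*(i) First bounds for $\mu$.* Multiply the equation for $\mu$ by $v=\mu$ or by $v=\min(\mu,0)$. Since $m_t=2c$, in both cases
$$\tfrac12\tfrac d{dt}\int_\Omega mv^2+\int_\Omega|\nabla v|^2=0.$$
So $\mu\ge0$, and $\mu$ is bounded in $L^\infty(0,\tau;H)\cap L^2(0,\tau;V)$.

*(ii) An elliptic bound.* At each time, (9) and (i) give
$$\mathcal A\boldsymbol\rho+\big(f'(\rho),f'_\Gamma(\rho_\Gamma)\big)=\Phi,\qquad\text{with }\|\Phi\|\le C(1+\|\boldsymbol\rho'\|).$$
Both $f'$ and $f'_\Gamma$ are nondecreasing and vanish at $0$. So $f'f_\Gamma'\ge0$, and the domination condition yields $(f')^2\le2\delta f'f'_\Gamma+C_\Gamma^2$.

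Pair the equation with $\xi=(f'(\rho),f'(\rho_\Gamma))\in\mathcal V$. Since $(\mathcal A\boldsymbol\rho,\xi)\ge0$, we get $\|\xi\|^2\le C(1+\|\Phi\|\|\xi\|)$, and so $\|\xi\|\le C(1+\|\Phi\|)$. Multiplying the boundary component alone by $f'_\Gamma(\rho_\Gamma)$ gives
$$\|f'_\Gamma(\rho_\Gamma)\|_{L^2(\Gamma)}\le\|\Phi\|+\|\partial_n\rho\|_{L^2(\Gamma)}.$$
Therefore
$$\|\boldsymbol\rho\|_{\mathcal W}\le C(\|\boldsymbol\rho\|+\|\mathcal A\boldsymbol\rho\|)\le C\big(1+\|\Phi\|+\|\partial_n\rho\|_{L^2(\Gamma)}\big).$$
The map $\partial_n:H^2(\Omega)\to L^2(\Gamma)$ is compact, so $\|\partial_n\rho\|_{L^2(\Gamma)}\le\varepsilon\|\rho\|_{H^2(\Omega)}+C_\varepsilon\|\rho\|_2$. Taking $\varepsilon$ small and using $|\rho|<1$, we obtain
$$\|\boldsymbol\rho\|_{\mathcal W}\le C(1+\|\boldsymbol\rho'\|).\tag{10}$$

*(iii) Time derivatives.* Since $\mu g''(\rho)\le0$ and $f'',f''_\Gamma\ge0$, the identity in (T2) gives
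$$\tfrac12\tfrac d{dt}\|\boldsymbol\rho'\|^2+\|\mathcal A^{1/2}\boldsymbol\rho'\|^2\le C\|\boldsymbol\rho'\|^2+\|u_t\|^2_{L^2(\Gamma)}+\int_\Omega c\mu_t.$$
Insert $\mu_t=(\Delta\mu-c\mu)/m$ and drop the term $-c^2\mu/m\le0$. By (10),
$$
\begin{aligned}
\int_\Omega c\mu_t\le-\int_\Omega\nabla\mu\cdot\nabla(c/m)
&\le C\|\nabla\mu\|_2\big(\|\nabla\rho_t\|_2+\|\nabla\rho\|_6\|\rho_t\|_3\big)\\
&\le\tfrac12\|\rho_t\|_V^2+C\|\nabla\mu\|_2^2\big(1+\|\boldsymbol\rho'\|^2\big).
\end{aligned}
$$
By (i), $\|\nabla\mu\|_2^2$ is bounded in $L^1(0,\tau)$. The initial value $\boldsymbol\rho'(0)=G(0)-\mathcal A\boldsymbol\rho(0)$ is bounded in $\mathcal H$. Gronwall's lemma therefore bounds $\boldsymbol\rho'$ in $L^\infty(0,\tau;\mathcal H)\cap L^2(0,\tau;\mathcal V)$.

Now (10) bounds $\boldsymbol\rho$ in $L^\infty(0,\tau;\mathcal W)$, and Lemma 4 bounds $\mu$ in $H^1(0,\tau;V)\cap C([0,\tau];W)$. Since $W\subset L^\infty(\Omega)$, this gives the constant $K$ in (2). We take $K\ge\|\mu_0\|_\infty$.

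*(iv) Separation.* Choose $r\in(\max|\rho_0|,1)$ such that, for $r\le|s|<1$,
$$\operatorname{sign}(s)\psi(s)\ge K\max|g'|,\qquad\operatorname{sign}(s)\psi_\Gamma(s)\ge R.$$
Pair (9) with $v=((\rho-r)^+,(\rho_\Gamma-r)^+)$. This gives $\frac12\frac d{dt}\|v\|^2\le(G,v)\le0$. Since $v(0)=0$, we get $\rho\le r$. In the same way $\rho\ge-r$.

**Step 3: uniqueness.** The derivation of (7) used only that both solutions satisfy (2). Apply it with $h=0$.

**Step 4: existence.** Fix $r'\in(r,1)$. Multiply $g,\psi,\psi_\Gamma$ by a nonnegative cutoff in $C_c^\infty(-1,1)$ that equals $1$ near $[-r',r']$. Extend them by zero, keeping their names.

Let $Y=L^2(0,T;C(\overline\Omega))^2$. For $z=(\mu,\rho)\in Y$, put
$$\theta(t)=\frac{K+1}{\max\{K+1,\|\mu(t)\|_\infty\}}.$$
Let $\mathcal T(z)=(\eta,\boldsymbol\zeta)\in E$ be the solution with initial value $y_0$ of
$$
\begin{aligned}
&(1+2g(\rho))\eta_t+\theta\mu g'(\rho)\zeta_t-\Delta\eta=0,\\
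&\boldsymbol\zeta'+\mathcal A\boldsymbol\zeta-(g'(\rho)\eta,0)=\big(-\psi(\rho),\ u-\psi_\Gamma(\rho|_\Sigma)\big).
\end{aligned}
$$
All coefficients and right-hand sides are bounded independently of $z$. By Corollary 3, $\mathcal T$ is well defined and its range is bounded in $E$. By (T4), the range is relatively compact in $Y$.

The map $\mathcal T$ is continuous. Indeed, if $z_n\to z$ in $Y$, then every subsequence has a further one along which the coefficients and right-hand sides converge boundedly almost everywhere. By dominated convergence, the residual of $\mathcal T(z)$ in the $n$-th problem tends to zero in $L^2(0,T;X)$. Corollary 3 then gives $\mathcal T(z_n)\to\mathcal T(z)$ in $E$.

Schauder's theorem provides a fixed point $y\in E$. By Step 1, its components $\mu$ and $\rho$ are continuous on $\overline Q$. Let $\tau\le T$ be the largest time such that $|\mu|\le K+1$ and $|\rho|\le r'$ on $\overline\Omega\times[0,\tau]$. The initial data satisfy these inequalities strictly, so $\tau>0$.

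On $(0,\tau)$ the truncations are inactive, and $y$ solves (1). Step 2 gives $|\mu|\le K$ and $|\rho|\le r$ up to time $\tau$. By continuity and maximality, $\tau=T$. Thus $y$ solves (1) on $(0,T)$. ∎
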